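\documentclass[a4paper,oneside]{article}
\usepackage[margin=3.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{Monochromatic sums, quotients and rescaled products in $\N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every finite colouring of $\N$ admits an infinite sequence whose finite sums, quotients of sums and, up to constant factors, products of boundedly many sums all have the same colour. Moreover, the sequence may be varied at every step over prescribed partition regular configurations. This strengthens a theorem of Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti. We also answer a question of theirs by determining which equations $z=qx(by+m)$ are partition regular.
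\end{abstract}

\section*{Introduction}

\paragraph{Sums, quotients and products.}
Let $\N=\{1,2,\dots\}$. Given a sequence $(x_n)$ and a nonempty finite set $F$ of indices, write $x_F=\sum_{n\in F}x_n$, and let $F<G$ stand for $\max F<\min G$. By Hindman's Theorem~\cite{H74}, in any finite colouring of $\N$ some colour contains all the sums $x_F$ of some infinite sequence. Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti~\cite[Theorem~A]{DLMRV} recently showed that a single colour can be made to contain all the numbers
\begin{equation}\label{eq:old}
x_F\qquad\text{and}\qquad x_G/x_F\qquad(F<G).
\end{equation}
The results closest to theirs are the following.
\begin{itemize}
\item The finite pattern $x,y,x+y,y/x$, equivalently $a,b,ab,a(b+1)$, was first shown to be partition regular\footnote{As in \cite{DLMRV}, a pattern or equation is \emph{partition regular} if it has infinitely many monochromatic instances in every finite colouring of $\N$.} by Goswami~\cite{Gos}, who thereby refuted a conjecture of Sahasrabudhe~\cite{Sah}. Analogues near zero are studied in~\cite{SPK}.
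\item For finite sequences, sums can be combined with products. Moreira~\cite{Mor} dealt with $x,x+y,xy$, and a recent preprint of OpenAI~\cite{OAI} obtains all sums and products from arbitrarily large finite sets. These results do not involve quotients, and we do not use them.
\item For infinite sequences, they cannot. Hindman~\cite{H84} constructed a finite colouring in which the pairwise sums and products of an infinite set never lie in one colour. See~\cite{Gri} for results in which sums and products may receive different colours.
\end{itemize}

\paragraph{Results.}
We show that a constant factor is all that prevents products from joining the configuration~\eqref{eq:old}.

\begin{alphthm}[Theorem~\ref{thm:main}]\label{A}
For every finite colouring of $\N$ and every $d\ge2$ there are a colour $C$, numbers $\lambda_2,\dots,\lambda_d\in\N$ and an increasing sequence $(x_n)_{n\in\N}$ such that $C$ contains
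\[
x_F,\qquad \frac{x_G}{x_F}\qquad\text{and}\qquad \lambda_k\,x_{F_1}x_{F_2}\cdots x_{F_k}
\]
for all $F<G$, all $2\le k\le d$ and all $F_1<\dots<F_k$.
\end{alphthm}

The constants cannot be dropped, nor even fixed before the colouring (Remark~\ref{rem:sharp}). They can, however, be absorbed into a second sequence: there are two sequences satisfying~\eqref{eq:old} in one colour, such that the products $x_Fy_G$ with $F<G$ have that colour too (Corollary~\ref{co:two}).

Our second result replaces the single sequence by a whole product set of sequences. A \emph{Rado system} is a finite homogeneous system of linear equations over $\Q$ with a monochromatic solution in every finite colouring of $\N$. By a \emph{solution set} we mean the set of entries of one solution in $\N$. A \emph{Ramsey family} is a family of nonempty finite subsets of $\N$ that is closed under multiplication by elements of $\N$ and has a monochromatic member in every finite colouring. The solution sets of a Rado system form a Ramsey family, and so do nonlinear configurations such as the geometric progressions of a given length.

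\begin{alphthm}[Theorem~\ref{thm:main}]\label{B}
For each $n\in\N$, let $\Sigma_n$ be a Rado system and $\mathcal T_n$ a Ramsey family. For every finite colouring of $\N$ and every $d\ge 2$, there are solution sets $A_n$ of $\Sigma_n$ and sets $T_n\in\mathcal T_n$ such that the conclusion of Theorem~\ref{A} holds, with the same $C,\lambda_2,\dots,\lambda_d$, for all sequences of the form
\[
x_n=a_n\,t_1t_2\cdots t_n\qquad(a_n\in A_n,\ t_n\in T_n\cup\{1\}).
\]
\end{alphthm}

If we set every $t_n=1$ and keep only the sums, this is the theorem of Deuber and Hindman~\cite{DH}. Another special case extends Goswami's pattern from numbers to sets: there are arbitrarily long progressions $Y,Y'$, each arithmetic or geometric as we please, such that
\[
\{a,\ b,\ ab,\ a(b+1)\mid a\in Y,\ b\in Y'\}
\]
is monochromatic. Corollary~\ref{co:ratios} is the infinitary form of this statement.

In Section~\ref{sec:shift} we ask when the quotient in $x,y,y/x$ may be shifted. After a change of variables this is~\cite[Question~5.1(3)]{DLMRV}, which we answer completely.

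\begin{alphthm}\label{C}
Let $q\in\Q_{>0}$, $b\in\N$ and $m\in\Z$. The equation $z=qx(by+m)$ is partition regular if and only if $m=0$ or $(1-qm)/(qb)\in\Z$.
\end{alphthm}

The positive cases obtained in~\cite{DLMRV} are $m=0$ and $qm=1$. Theorem~\ref{C} shows, for instance, that $x,y,x(y+m)$ is partition regular for \emph{every} $m\in\Z$. The case $m=-1$ is the equation $x+z=xy$, and the case $m=2$ settles~\cite[Question~5.1(2)]{DLMRV} for $t=\pm1$. Section~\ref{sec:open} lists what we leave open.

\paragraph{Methodology.}
From~\cite{DLMRV} we take the idea of making quotients of sums monochromatic by a Milliken--Taylor argument, and then dividing by the first term. There, the argument is run with an additive idempotent ultrafilter, and gives no information on the multiplicative size of the colour. We use instead an idempotent on the semigroup of affine maps, lying below a minimal idempotent of $(\beta\N,\cdot)$. The colour then meets a minimal left ideal of $(\beta\N,\cdot)$, which yields the products, and dilations may be inserted at every step. The use of two comparable idempotents goes back to the theory of variable words~\cite{Car,FK,BBH}. The affine semigroup was applied to sums and products, in a different way, by Bergelson and Moreira~\cite{BM}.

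The proof of Theorem~\ref{C} is analytic, and independent of the rest. Following Frantzikinakis and Host~\cite{FH}, we write multiplicative recurrence as an integral over multiplicative functions. As in~\cite{FKM}, we single out the functions that are pretentious in the sense of Granville and Soundararajan. The additional task is to give the multiplier's parameter $y$ the same colour as $x$ and $z$.

\section{An idempotent on the affine semigroup}\label{sec:aff}

\begin{notation}\leavevmode
\begin{enumerate}
\item In a semigroup, $g^{-1}U=\{h\mid gh\in U\}$. Ultrafilters are multiplied by the rule $U\in pp'\iff\{g\mid g^{-1}U\in p'\}\in p$. The operation on $\beta\N$ is always the one induced by multiplication.
\item We have $U\in p^{\otimes k}$ when, for $p$-almost all $g_1$, for $p$-almost all $g_2$, and so on, $(g_1,\dots,g_k)\in U$. The image of $p$ under a map $f$ is written $f(p)$.
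\item Let $S=(\N\cup\{0\})\times\N$, with the operation
\[
(a,r)(a',r')=(a+ra',\,rr'),
\]
which is composition of the maps $x\mapsto a+rx$. Identifying $t\in\N$ with $(0,t)$, we view $\N$ and $\beta\N$ as subsemigroups of $S$ and $\beta S$.
\item Put $\kappa(a,r)=a$ and $\pi(a,r)=r$. Then $\pi\colon S\to\N$ is a homomorphism fixing $\N$ pointwise, and $I=\{g\in S\mid\kappa(g)>0\}$ is an ideal of $S$.
\end{enumerate}
\end{notation}

We need the following standard facts, for which see~\cite[Chapters 1, 2 and 4]{HS}.

\begin{fact}\label{fact:alg}\leavevmode
\begin{enumerate}
\item Right multiplications in $\beta S$ are continuous, every nonempty closed subsemigroup of $\beta S$ contains an idempotent, and $\pi\colon\beta S\to\beta\N$ is a homomorphism.
\item The smallest ideal of $\beta\N$ is the union of its minimal left ideals; its elements are called \emph{minimal}. If $L$ is a minimal left ideal and $p\in L$, then $L=\beta\N\,p$ is the closure of $\{tp\mid t\in\N\}$.
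\item There is a minimal idempotent $e\in\beta\N$. If $e'$ is an idempotent of $\beta\N$ with $ee'=e'e=e'$, then $e'=e$.
\end{enumerate}
\end{fact}

We fix such an $e$. The next lemma is well known.

\begin{lemma}\label{lem:ramsey}
If $p\in\beta\N$ is minimal, then every $D\in p$ contains a member of every Ramsey family. In particular $a\N\in p$ for all $a\in\N$.
\end{lemma}
\begin{proof}
Let $L$ be the minimal left ideal containing $p$. The open sets $\{p'\mid D\in tp'\}$, for $t\in\N$, cover $L$, hence so do those with $t$ in some finite set $H$. Colour $n\in\N$ by some $t\in H$ with $D\in tnp$, and let $T$ be a member of the family that is monochromatic, of colour $t$. Any $k\in\bigcap_{n\in T}(tn)^{-1}D$, a set in $p$, satisfies $ktT\subseteq D$. For the last claim, use the family of singletons contained in $a\N$.
\end{proof}

Call $w\in\beta S$ \emph{rich} if, for every Rado system $\Sigma$, every member of $w$ contains a set $X\times\{r\}$ with $X$ a solution set of $\Sigma$. Note that a rich ultrafilter contains $I$.

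\begin{lemma}\label{lem:w}
There is a rich $w\in\beta S$ such that $ww=ew=we=w$ and $\pi(w)=e$.
\end{lemma}
\begin{proof}
The set $J$ of rich ultrafilters is closed. By Lemma~\ref{lem:ramsey}, it contains the image of $e$ under $a\mapsto(a,1)$.

Let $v,v'\in J$ and $U\in vv'$, and fix $\Sigma$. There are a solution $(a_i)_i$ of $\Sigma$ and $r\in\N$ such that $(a_i,r)^{-1}U\in v'$ for all $i$. The intersection of these finitely many sets contains all $(a_i',r')$, for some solution $(a_i')_i$ and some $r'$. So $U$ contains all $(a_i+ra_i',rr')$, and $(a_i+ra_i')_i$ is a solution. Hence $JJ\subseteq J$. In the same way, the identities $t(a_i,r)=(ta_i,tr)$ and $(a_i,r)t=(a_i,rt)$ give $eJ\subseteq J$ and $Je\subseteq J$.

Thus $Je$ is a nonempty closed subsemigroup of $J$. Take an idempotent $w_0\in Je$, so that $w_0e=w_0$, and put $w=ew_0\in J$. Then $ew=we=w$ and $ww=e(w_0e)w_0=w$. Finally, $\pi(w)$ is an idempotent with $e\pi(w)=\pi(w)e=\pi(w)$, so it equals $e$.
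\end{proof}

Fix such a $w$. The equalities in Lemma~\ref{lem:w} imply that, for every $U\in w$,
\begin{align}
\{t\in\N\mid t^{-1}U\in w\}&\in e,\label{eq:e}\\
\{g\in U\cap I\mid g^{-1}U\in w\text{ and }\pi(g)^{-1}U\in w\}&\in w.\label{eq:w}
\end{align}
For $1\le k\le d$, define $Z_k\colon I^d\to\N$ by
\[
Z_k(g_1,\dots,g_d)=\pi(g_1)\cdots\pi(g_{k-1})\,\kappa(g_k),
\]
so that $\kappa(g_1\cdots g_k)=Z_1+\dots+Z_k$. The following is our substitute for the Milliken--Taylor Theorem.

\begin{pr}\label{pr:mt}
Let $\Omega\subseteq\N^d$ contain $(Z_1,\dots,Z_d)$ for $w^{\otimes d}$-almost all $(g_1,\dots,g_d)$. For $n\in\N$, let $\Sigma_n$ be a Rado system and $\mathcal T_n$ a Ramsey family. There are $z_0\in\N$, solution sets $B_n$ of $\Sigma_n$, and $T_n\in\mathcal T_n$, with the following property. If $b_n\in B_n$, $t_n\in T_n\cup\{1\}$ and $z_n=b_nt_1\cdots t_n$ for all $n\in\N$, then
\[
(z_{F_1},\dots,z_{F_d})\in\Omega\quad\text{for all }F_1<\dots<F_d\text{ contained in }\N\cup\{0\}.
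\]
\end{pr}
\begin{proof}
Call $\tau\in I^d$ \emph{good} if $(Z_1(\tau),\dots,Z_d(\tau))\in\Omega$. Going downwards, call a tuple $\tau$ of length less than $d$ \emph{good} if the set $N(\tau)=\{g\in I\mid(\tau,g)\text{ is good}\}$ is in $w$. The assumption says that the empty tuple is good.

We construct finite sets $T_n\subseteq\N$ and $G_n=X_n\times\{r_n\}\subseteq I$ for $n\ge0$. A \emph{word on $[i,j]$} is a product
\[
t_ih_i\,t_{i+1}h_{i+1}\cdots t_jh_j\in I,\qquad t_n\in T_n\cup\{1\},\quad h_n\in G_n\cup\{r_n\},\quad h_j\in G_j.
\]
A \emph{chain ending at $j$} is a tuple of $k\le d$ words, on consecutive intervals $[0,j_1]$, $[j_1+1,j_2],\dots,[j_{k-1}+1,j]$. We shall make every chain good.

Put $U_0=N(\emptyset)$, and suppose that $U_n\in w$ has been defined.
\begin{itemize}
\item By~\eqref{eq:e} and Lemma~\ref{lem:ramsey}, choose $T_n\in\mathcal T_n$ such that $V_n=\bigcap_{t\in T_n\cup\{1\}}t^{-1}U_n$ is in $w$. For $n=0$, take $T_0=\{1\}$ instead.
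\item By~\eqref{eq:w} and richness, choose $G_n=X_n\times\{r_n\}\subseteq V_n\cap I$, with $X_n$ a solution set of $\Sigma_n$, such that $h^{-1}V_n\in w$ for all $h\in G_n\cup\{r_n\}$. For $n=0$, take as $X_0$ a singleton $\{z_0\}$ instead.
\item With $\tau$ ranging over the finitely many chains of length less than $d$ that end at $n$, put
\[
U_{n+1}=\bigcap_{h\in G_n\cup\{r_n\}}h^{-1}V_n\ \cap\ \bigcap_\tau N(\tau).
\]
\end{itemize}
We check that all chains ending at $n$ are good; this also gives $U_{n+1}\in w$, so the construction continues. We have $G_n\subseteq V_n$, and $tV_i\subseteq U_i$ and $hU_{i+1}\subseteq V_i$ for all $t\in T_i\cup\{1\}$ and $h\in G_i\cup\{r_i\}$. Reading from right to left, we see that every word on $[i,n]$ lies in $U_i$. If $(\tau,g)$ is a chain whose last word $g$ is on $[i,n]$, then $g\in U_i\subseteq N(\tau)$, as required.

Set $B_n=r_0\cdots r_{n-1}X_n$, a solution set of $\Sigma_n$. Let $b_n=r_0\cdots r_{n-1}\xi_n$ with $\xi_n\in X_n$, let $t_n$ and $F_1<\dots<F_d$ be as in the statement, and put $\xi_0=z_0$ and $t_0=1$. Let $h_n=(\xi_n,r_n)$ if $n\in F_1\cup\dots\cup F_d$, and $h_n=r_n$ otherwise. Cutting $t_0h_0t_1h_1\cdots$ after each of the indices $\max F_k$ gives a chain $(g_1,\dots,g_d)$. Since $\pi(h_n)=r_n$ in both cases,
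\[
\kappa(g_1\cdots g_k)=\sum_{n\le\max F_k}r_0\cdots r_{n-1}\,t_0\cdots t_n\,\kappa(h_n)=z_{F_1}+\dots+z_{F_k}.
\]
Hence $Z_k(g_1,\dots,g_d)=z_{F_k}$ for every $k$, and we conclude because the chain is good.
\end{proof}

\section{Quotients and products of sums}\label{sec:main}

The next statement contains Theorems~\ref{A} and~\ref{B}. Because $x_0=1$, the sums appear in it as the quotients with $F=\{0\}$.

\begin{thm}\label{thm:main}
Every finite colouring of $\N$ has a colour $C$ with the following property. Given $d\ge2$, Rado systems $\Sigma_n$ and Ramsey families $\mathcal T_n$, there are $\lambda_2,\dots,\lambda_d\in\N$, solution sets $A_n$ of $\Sigma_n$ and sets $T_n\in\mathcal T_n$ such that, whenever $a_n\in A_n$ and $t_n\in T_n\cup\{1\}$, the sequence given by $x_0=1$ and $x_n=a_nt_1\cdots t_n$ is increasing and satisfies
\[
\frac{x_G}{x_F}\in C\qquad\text{and}\qquad\lambda_k\,x_{F_1}\cdots x_{F_k}\in C
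\]
for all $2\le k\le d$ and all $F<G$ and $F_1<\dots<F_k$ contained in $\N\cup\{0\}$.
\end{thm}
\begin{proof}
Let $u=\kappa(w)$, which lies in $\beta\N$ as $I\in w$. From $\kappa(tg)=t\kappa(g)$ we get $u=\kappa(ew)=eu$. So $u$ is minimal, and $L=\beta\N\,u$ is a minimal left ideal containing $u$.

For each $g_1\in I$ we have $2\kappa(g_1)\N\in u$ by Lemma~\ref{lem:ramsey}. Therefore
\[
Z_2/Z_1=\pi(g_1)\kappa(g_2)/\kappa(g_1)
\]
is an even natural number for $w^{\otimes2}$-almost all $(g_1,g_2)$. Let $C$ be the colour it almost always has. This choice does not involve $d$, $\Sigma_n$ or $\mathcal T_n$.

We claim that $C$ belongs to some element of $L$. Pick $g_1=(a,r)\in I$ such that $\{n\mid rn/a\in C\}\in u$. As $a$ commutes with every element of $\beta\N$, the set $aL$ is a left ideal contained in $L$, hence equal to $L$. Write $u=ap$ with $p\in L$. Then $\{n\mid rn\in C\}\in p$, that is, $C$ belongs to $rp\in L$.

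For $2\le k\le d$, the product $Z_1\cdots Z_k$ has the form $f_k(g_1,\dots,g_{k-1})\,\kappa(g_k)$, with $f_k$ taking values in $\N$. The image of $w^{\otimes d}$ under it is thus $p_k=f_k(w^{\otimes(k-1)})\,u$, an element of $L$. Since $\{tp_k\mid t\in\N\}$ is dense in $L$, the claim gives $\nu_k\in\N$ with $C\in\nu_kp_k$.

We have shown that Proposition~\ref{pr:mt} applies to
\[
\Omega=\{(n_1,\dots,n_d)\mid n_2/n_1\in C\cap2\N,\text{ and }\nu_kn_1\cdots n_k\in C\text{ for }2\le k\le d\}.
\]
Let $z_0$, $B_n$ and $T_n$ be given by it, and put $A_n=B_n/z_0$ and $\lambda_k=\nu_kz_0^k$. Taking every $t_n=1$ and $F_1=\{0\}$, $F_2=\{n\}$, we see that $A_n\subseteq\N$, so $A_n$ is a solution set of $\Sigma_n$. The sequences in the statement are those of the form $x_n=z_n/z_0$. Any $F_1<\dots<F_k$ with $k\le d$ can be prolonged to $d$ sets, so
\[
\frac{x_G}{x_F}=\frac{z_G}{z_F}\in C\cap2\N\qquad\text{and}\qquad\lambda_kx_{F_1}\cdots x_{F_k}=\nu_kz_{F_1}\cdots z_{F_k}\in C.
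\]
In particular $x_{n+1}\ge2x_n$.
\end{proof}

\begin{rem}\label{rem:sharp}
No value of $\lambda_2$ works for all colourings. Let $\chi$ be the colouring from~\cite{H84} and, given $\lambda\in\N$, colour $n$ by $\chi(\lambda n)$. If all $x_i+x_j$ and $\lambda x_ix_j$ with $i<j$ had one colour, then $\chi$ would be constant on the pairwise sums and products of the numbers $\lambda x_n$.
\end{rem}

In the corollaries below, $C$ is the colour provided by Theorem~\ref{thm:main}.

\begin{co}\label{co:two}
There are increasing sequences $(x_n)$ and $(y_n)$ such that, for all $F<G$, the colour $C$ contains
\[
x_F,\quad y_F,\quad x_G/x_F,\quad y_G/y_F,\quad x_Fy_G,\quad(x_F+1)y_G.
\]
\end{co}
\begin{proof}
Take $y_n=\lambda_2x_n$, and recall that $F_1$ may contain the index $0$.
\end{proof}

The next corollary, for singletons $Y_n$, is the second half of~\cite[Theorem~1.4]{DLMRV}.

\begin{co}\label{co:ratios}
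Given Ramsey families $\mathcal T_n$, there are $Y_n\in\mathcal T_n$ such that
\[
\sum_{\ell\in F}\ \prod_{i=k}^{\ell}y_i\in C
\]
for every choice of $y_i\in Y_i$, every nonempty finite $F\subseteq\N$ and every $1\le k\le\min F$.
\end{co}
\begin{proof}
Fix $a_n\in A_n$ and let $a_0=1$. Each $a_n/a_{n-1}$ is in $C$, so $Y_n=(a_n/a_{n-1})T_n$ is in $\mathcal T_n$. If $y_n=t_na_n/a_{n-1}$, then $x_n=y_1\cdots y_n$, and the displayed number is $x_F/x_{k-1}$.
\end{proof}

Since $C$ is chosen before the families, the multipliers may themselves be taken from $C$.

\begin{co}
There are $a_n\in\N$ and $s_n\in C\setminus\{1\}$ such that, for every choice of $t_n\in\{1,s_n,s_n+1\}$, the sequence $x_n=a_nt_1\cdots t_n$ satisfies the conclusion of Theorem~\ref{A} in the colour $C$.
\end{co}
\begin{proof}
The sets $\{k,ks,k(s+1)\}$, with $k\in\N$ and $s\in C\setminus\{1\}$, form a Ramsey family. Indeed, fix a sequence $(x_n)$ given by Theorem~\ref{thm:main}. For any finite colouring, Ramsey's Theorem applied to the colours of the sums $x_{[i,j)}$ gives adjacent intervals $F<G$ with $x_F,x_G,x_F+x_G$ monochromatic, and we take $k=x_F$ and $s=x_G/x_F\in C\cap2\N$. Now apply the theorem with every $\mathcal T_n$ equal to this family. If $T_n=\{k_n,k_ns_n,k_n(s_n+1)\}$, choose $a_n\in k_1\cdots k_nA_n$.
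\end{proof}

\section{Shifted quotients}\label{sec:shift}

Here we prove Theorem~\ref{C}. The equation $z=qbxy$ is partition regular by~\cite[Remark~3.1]{DLMRV}, so we assume $m\ne0$. Put $\alpha=qb>0$, $\beta=qm\ne0$ and $\rho=(1-\beta)/\alpha$. The equation becomes
\begin{equation}\label{eq:shift}
z=x\,g(y),\qquad\text{where }g(y)=\alpha y+\beta=1+\alpha(y-\rho),
\end{equation}
and we must show that it is partition regular precisely when $\rho\in\Z$. One direction is a $p$-adic obstruction of the kind used in~\cite{DLMRV}.

\begin{lemma}\label{lem:nec}
If $\rho\notin\Z$, some finite colouring has no monochromatic solution of~\eqref{eq:shift}.
\end{lemma}
\begin{proof}
Let $p$ be a prime whose valuation $v$ satisfies $v(\rho)<0$. Then $v(g(y)-1)=v(\alpha\rho)$ for every $y\in\N$. Fix an integer $N>|v(\alpha\rho)|+|v(\alpha)|+|v(\beta)|$. Colour $n$ by the classes of $n$ and of $n/p^{v(n)}$ modulo $p^N$, and that of $v(n)$ modulo $N$. Suppose that $x,y,z$ is a monochromatic solution.

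If $v(x)=v(z)$, then $v(g(y)-1)=v(z/x-1)\ge N$, a contradiction. Otherwise $|v(g(y))|\ge N$, and $x\equiv z\pmod{p^N}$ forces $p^N$ to divide $x$, hence $y$. But then $v(g(y))=v(\beta)$, again a contradiction.
\end{proof}

For the converse we need to average multiplicative functions along progressions. Let $\mathcal M$ be the compact group of completely multiplicative functions from $\N$ to the unit circle, with identity $\mathbf 1$. For an integer $X\ge3$ and a bounded $h\colon\N\to\mathbb C$, put
\[
\E^X_k\,h(k)=\frac1{\zeta(s)}\sum_{k\ge1}\frac{h(k)}{k^s},\qquad\text{where }s=1+\frac1{\log X}.
\]
The letter $p$ now ranges over primes. We use Dirichlet's theorem that $\sum1/p$ diverges on every reduced residue class, and the Mertens estimates $\sum_{p\le X}(\log p)/p=O(\log X)$ and $\sum_{X<p\le X^2}1/p=O(1)$; see~\cite[Chapters 2 and 4]{MV}.

\begin{lemma}\label{lem:avg}
There are Borel functions $\theta_X\colon\mathcal M\to\mathbb C$, for $X\in\N$, with $|\theta_X|\le1$ and $\theta_X(\mathbf1)=1$, such that the following holds. For every finite Borel measure $\sigma$ on $\mathcal M$ and every $\varepsilon>0$ there is $N\in\N$ such that
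\[
\limsup_{X\to\infty}\left|\,\E_k^X\int f(Qk+c)\,d\sigma(f)-\int\theta_X\overline{\theta_B}\,d\sigma\right|\le\varepsilon
\]
whenever $B\ge N$, the number $Q\in\N$ is a multiple of $N!$ whose prime divisors are exactly the primes up to $B$, and $c\in\N$ is coprime to $Q$ with $c\equiv1\pmod{N!}$.
\end{lemma}
\begin{proof}
Call $f$ \emph{pretentious} if $\sum_p|f(p)-\psi_f(p)|^2/p<\infty$ for some primitive Dirichlet character $\psi_f$. By Dirichlet's theorem, $\psi_f$ is then unique. For such $f$ put $F=f\overline{\psi_f}$ and
\[
\theta_X(f)=\exp\Bigl(i\sum_{p\le X}\frac{\operatorname{Im}F(p)}p\Bigr),\qquad R_N(f)=\frac1N+\sum_{p>N}\frac{|f(p)-\psi_f(p)|^2}p.
\]
For all other $f$ put $\theta_X(f)=0$.

Fix $f$, and $N,B,Q,c$ related as in the statement, and let $X\to\infty$. Since $k^{-s}-(k+c/Q)^{-s}=O(k^{-2})$ uniformly for $1<s\le 2$, orthogonality of characters gives
\[
\sum_{k\ge1}\frac{f(Qk+c)}{k^s}=\frac{Q^s}{\varphi(Q)}\sum_{\psi\bmod Q}\psi(c)\sum_{n\ge1}\frac{f(n)\overline{\psi(n)}}{n^s}+O(1).
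\]
Now divide by $\zeta(s)\sim\frac Q{\varphi(Q)}\prod_{p>B}(1-p^{-s})^{-1}$ and expand in Euler products. We obtain
\begin{equation}\label{eq:euler}
\E^X_kf(Qk+c)=\sum_{\psi\bmod Q}\psi(c)\exp\Bigl(\sum_{p>B}\frac{f(p)\overline{\psi(p)}-1}{p^s}+O(1/B)\Bigr)+o(1),
\end{equation}
with an absolute constant in $O(1/B)$. For $p>B$, the real part of $f(p)\overline{\psi(p)}-1$ is $-\frac12|f(p)-\psi(p)|^2$. So, by monotone convergence, the term indexed by $\psi$ tends to $0$ unless $f$ is pretentious and $\psi$ is induced by $\psi_f$.

Suppose that $f$ is pretentious and that the conductor of $\psi_f$ divides $N!$. Exactly one $\psi\bmod Q$ is induced by $\psi_f$, and it has $\psi(c)=1$. Put $\omega_p=|p^{-s}-p^{-1}1_{p\le X}|$. Then $\omega_p\le1/p$, each $\omega_p$ tends to $0$, and
\[
\sum_p\omega_p\le\sum_{p\le X}\frac{\log p}{p\log X}+\sum_{j\ge0}\exp(-2^j)\sum_{X^{2^j}<p\le X^{2^{j+1}}}\frac1p=O(1).
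\]
By Cauchy--Schwarz and dominated convergence,
\[
\Bigl(\sum_{p>B}|F(p)-1|\,\omega_p\Bigr)^2\le O(1)\sum_{p>B}|F(p)-1|^2\omega_p\longrightarrow0.
\]
We may therefore replace the sum in the exponent of~\eqref{eq:euler} by $\sum_{B<p\le X}(F(p)-1)/p$. Separating real and imaginary parts,
\[
\E^X_kf(Qk+c)=\theta_X(f)\overline{\theta_B(f)}\,\exp\Bigl(-\sum_{B<p\le X}\frac{|F(p)-1|^2}{2p}+O(1/B)\Bigr)+o(1).
\]
The exponential factor is within $KR_N(f)$ of $1$, for an absolute constant $K$.

To sum up, for every $f\in\mathcal M$ we have
\[
\limsup_{X\to\infty}\bigl|\E^X_kf(Qk+c)-\theta_X(f)\overline{\theta_B(f)}\bigr|\le\eta_N(f),
\]
where $\eta_N(f)$ is $0$ if $f$ is not pretentious, is $\min\{2,KR_N(f)\}$ if $f$ is pretentious and the conductor of $\psi_f$ divides $N!$, and is $2$ otherwise. The Borel functions $\eta_N$ are bounded by $2$ and tend to $0$ pointwise. Choose $N$ with $\int\eta_N\,d\sigma\le\varepsilon$ and apply Fatou's Lemma.
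\end{proof}

\begin{pr}\label{pr:suff}
If $\rho\in\Z$, then~\eqref{eq:shift} is partition regular.
\end{pr}
\begin{proof}
Fix a finite colouring of $\N$.

\emph{Large colours.} For $P\in\N$, let $\Gamma_P\le\Q_{>0}$ be the group generated by the primes above $P$. A \emph{$P$-mean} is a finitely additive probability measure, defined on all subsets of $\Q_{>0}$, that is invariant under multiplication by $\Gamma_P$. The set of colours that have positive measure for some $P$-mean grows with $P$, so it is constant from some $P_0$ on. Call its elements \emph{large}, and let $E$ be the union of the remaining colours. For $B>P\ge P_0$, put
\[
W_{P,B}=\Bigl\{\prod_{P<p\le B}p^{e_p}\Bigm|1\le e_p\le B\Bigr\},\qquad
\varepsilon_{P,B}=\sup_{n\in\N}\frac{|nW_{P,B}\cap E|}{|W_{P,B}|}.
\]
Multiplication by a prime in $(P,B]$ moves only a proportion $1/B$ of $W_{P,B}$ outside this set. Hence, for any $n_B\in\N$, every limit point as $B\to\infty$ of the uniform measures on the sets $n_BW_{P,B}$ is a $P$-mean giving measure $1$ to $\N$. It follows that large colours exist and, as every $P$-mean vanishes on $E$, that
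\begin{equation}\label{eq:small}
\lim_{B\to\infty}\varepsilon_{P,B}=0\qquad\text{for every }P\ge P_0.
\end{equation}

\emph{The spectral measure.} For each large colour $C$, choose a $P_0$-mean $\mu_C$ with $\mu_C(C)>0$. For $\gamma\in\Gamma_{P_0}$, put
\[
\Phi(\gamma)=\prod_{C\text{ large}}\mu_C(C\cap\gamma^{-1}C)\in[0,1],\qquad\delta=\prod_{C\text{ large}}\mu_C(C)^2>0.
\]
The function $\gamma\mapsto\mu_C(C\cap\gamma^{-1}C)-\mu_C(C)^2$ is the autocorrelation of $1_C-\mu_C(C)$, so it is positive definite. Expanding the product, we see that $\Phi-\delta$ is positive definite too. View the characters of $\Gamma_{P_0}$ as elements of $\mathcal M$, by setting $f(p)=1$ for $p\le P_0$. Bochner's Theorem gives a Borel measure $\sigma$ on $\mathcal M$, of total mass at most $1$, such that
\[
\sigma(\{\mathbf1\})\ge\delta\qquad\text{and}\qquad\Phi(n)=\int f(n)\,d\sigma(f)\quad\text{for }n\in\N\cap\Gamma_{P_0}.
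\]
It is enough to find $y\in\N\setminus E$ with $g(y)\in\Gamma_{P_0}$ and $\Phi(g(y))>0$. Indeed, the colour $C$ of $y$ is then large, so the set of $x\in C$ with $xg(y)\in C$ has positive $\mu_C$-measure, and is therefore infinite.

\emph{Candidates for $y$.} Let $N$ be given by Lemma~\ref{lem:avg} for $\sigma$ and $\varepsilon=\delta/8$. Choose $P\ge\max\{P_0,N\}$ so large that no prime above $P$ divides the numerator or denominator of $\alpha$ or $\beta$ and that, with $M=P!$, the number $\alpha M$ is an integer multiple of $N!$ divisible by every prime up to $P$. By~\eqref{eq:small} there is $B_1>P$ such that, for all $B\ge B_1$, we have $M\varepsilon_{P,B}\le\delta/8$ and $\alpha\min W_{P,B}>|\beta|$.

Let $B\ge B_1$. Some residue class modulo $M$ contains a proportion at least $1/M$ of $W_{P,B}$; call this part $W'_B$. The class is invertible, so there is $n_B\in\N$ with $tn_B\equiv\rho\pmod M$ for all $t\in W_B'$. Our candidates are the numbers
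\[
y_B(t,k)=t(n_B+Mk)\qquad(t\in W'_B,\ k\in\N).
\]
For each $k$, the proportion of $t\in W'_B$ with $y_B(t,k)\in E$ is at most $M\varepsilon_{P,B}\le\delta/8$. Moreover,
\[
g(y_B(t,k))=Qk+c,\qquad\text{where }Q=\alpha Mt,\quad c=1+\alpha(tn_B-\rho)=\alpha tn_B+\beta.
\]
The prime divisors of $Q$ are exactly the primes up to $B$. The first expression for $c$ shows that it is an integer congruent to $1$ modulo $\alpha M$. The second shows that it is positive and not divisible by any prime in $(P,B]$. So $c$ is coprime to $Q$, all $Qk+c$ lie in $\N\cap\Gamma_{P_0}$, and Lemma~\ref{lem:avg} applies to $B,Q,c$.

\emph{Choosing the scales.} Fix an integer $H\ge2/\delta$. By Lemma~\ref{lem:avg}, we can successively choose $B_1<B_2<\dots<B_H$ such that
\begin{equation}\label{eq:scales}
\Bigl|\E_k^{B_j}\Phi\bigl(g(y_{B_i}(t,k))\bigr)-\int\theta_{B_j}\overline{\theta_{B_i}}\,d\sigma\Bigr|\le\frac\delta4\qquad(i<j,\ t\in W'_{B_i}).
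\end{equation}
The atom at $\mathbf1$ gives
\[
\sum_{i,j\le H}\int\theta_{B_j}\overline{\theta_{B_i}}\,d\sigma=\int\Bigl|\sum_{j\le H}\theta_{B_j}\Bigr|^2d\sigma\ge H^2\delta,
\]
and the terms with $i=j$ contribute at most $H\le H^2\delta/2$. So there are $i<j$ such that the integral in~\eqref{eq:scales} has real part at least $\delta/2$. Choose $t$ uniformly in $W'_{B_i}$ and, independently, $k$ with the weights of $\E^{B_j}_k$, and let $y=y_{B_i}(t,k)$. Then $\Phi(g(y))$ has expectation at least $\delta/4$, while $y\in E$ has probability at most $\delta/8$. Since $\Phi\le1$, some $y\notin E$ has $\Phi(g(y))>0$.
\end{proof}

Lemma~\ref{lem:nec} and Proposition~\ref{pr:suff} prove Theorem~\ref{C}. Solving~\eqref{eq:shift} for $y$ and renaming the variables, we may restate it as follows.

\begin{co}
Let $q\in\Q_{>0}$ and $c\in\Q$. The pattern $x,\ y,\ q\cdot y/x+c$ is partition regular if and only if $c=0$ or $q+c\in\Z$.
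\end{co}

\section{Open problems}\label{sec:open}

Remark~\ref{rem:sharp} only concerns infinite sequences. In view of~\cite{OAI}, one may hope to remove the constants from Theorem~\ref{A} for finite ones.

\begin{question}
Is the pattern $x,y,x+y,xy,y/x$ partition regular?
\end{question}

The colour in Theorem~\ref{thm:main} belongs to a minimal element of $(\beta\N,\cdot)$, but we do not know whether this element can be taken idempotent.

\begin{question}
Does every finite colouring have a colour that contains both a configuration~\eqref{eq:old} and all finite products of some other increasing sequence?
\end{question}

In Theorem~\ref{B}, the choice of $t_n$ affects all later terms, while that of $a_n$ affects only $x_n$.

\begin{question}
Can the sets $A_n$ be taken from arbitrary Ramsey families? For example, can $A_n$ be a geometric progression of length $n$?
\end{question}

Finally, our arguments do not decide the equations $z=q(ax+n)(by+m)$ with $nm\ne0$ that remain in~\cite[Question~5.1]{DLMRV}, nor the pattern $x,y,xy,xy+x,xy+y$ of~\cite[Question~5.3(3)]{DLMRV}.

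\end{document}
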